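\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ed}{\operatorname{ed}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Approximating Edit Distance to a Pseudorandom String\\ with a Single Pointer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kuszmaul's theorem on the edit distance between a
pseudorandom string $x$ and an arbitrary string $y$, both of length $n$. The
theorem states that in time $\tilde O(nB)$ one can find a sequence of
$O(\ed(x,y)/p+M(x))$ edits from $x$ to $y$, in expectation. Here $M(x)$ counts the
letters in those blocks of $x$ that violate $(p,B)$-pseudorandomness.

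Our algorithm reads $y$ in pieces of length $\Theta(B)$ while moving a pointer
through $x$. If the nearest approximate copy of the current piece is at distance
$D$ from the pointer, the pointer jumps there with probability about $B/D$. The
analysis uses one potential, the distance from the pointer to its correct
position. There is no recursion and no intermediate matching problem, and the
worst-case running time is $O(nB\log n)$.
\end{abstract}

\section{Introduction}

How many single-letter insertions, deletions and substitutions does it take to turn
a string $x$ into a string $y$? The answer is their edit distance $\ed(x,y)$. For
strings of length $n$, dynamic programming finds it in time $O(n^2)$ \cite{WF}, and
the Strong Exponential Time Hypothesis rules out a smaller exponent \cite{BI}.

Approximation is faster. A constant factor can be achieved in strongly subquadratic
time \cite{CDGKS}, and in fact in time $O(n^{1+\epsilon})$ for each fixed
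$\epsilon>0$ \cite{AN}. A recent preprint gives a $(1+\epsilon)$-approximation in
time $n^{1+o(1)}$ \cite{OAI}. These bounds do not reach time
$n\operatorname{polylog} n$.

Kuszmaul \cite{Kus} reached that time bound under an assumption on just one of the
strings. A string $x$ is \emph{$(p,B)$-pseudorandom} if it takes at least $pB$ edits
to turn any $B$-letter substring of $x$ into any other one disjoint from it. For
such an $x$ and any $y$, his algorithm gives an $O(1/p)$-approximation in time
$\tilde O(nB)$. If parts of $x$ violate the assumption, the error grows by an
additive term proportional to their total length. For a random $x$ one may take $p$
constant and $B=O(\log n)$.

\paragraph*{Our Contribution}
We reprove this result in full, including the additive term and the recovery of the
edits (Theorem~\ref{thm:main}). The algorithm is one left-to-right scan followed by
a longest increasing subsequence computation. Its accuracy follows from two short
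lemmas: few pieces of $y$ can mislead the scan, and the scan recovers quickly when
it is misled. From the literature we need only textbook dynamic programs.

\paragraph*{Relationship to the Original Proof}
The only earlier proof that we know is the one in \cite{Kus}. It reduces the theorem
to a Clean Alignment Problem with an asymmetric cost function, and solves that
problem by recursing on random pivots from $x$. The analysis separates live from
dead subproblems and charges each wrong pivot across all scales of the recursion.
The reduction must also bound the number of blocks of $x$ with several partners in
$y$, and remove crossings from a matching.

None of these steps is needed here, for two reasons. First, we search for pieces of
$y$ inside $x$. In this direction, pseudorandomness says directly that a typical
piece has no distant second match. Second, the scan carries only one number from
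step to step, so it can be analyzed one step at a time. We do keep an important idea
from \cite{Kus}: a false match is affordable if its probability is inversely
proportional to its damage, and only the nearest false matches can be chosen.

\paragraph*{Related Work on Block Matching and Scanning}
Matching short substrings and then optimizing over a sparse set of letter pairs is
the approach of Andoni and Krauthgamer \cite{AK} for smoothed instances. Our last
step is the same as the last step of \cite{Kus}, which takes it from \cite{AK}.

The algorithm closest to ours is that of Ganesh and Sy \cite{GS}. They scan from
left to right, look for each block within $O(\log n)$ positions of its predicted
location, and run a dynamic program near the resulting path. This gives the exact
distance with high probability when $x$ is random and $y$ comes from $x$ by random
edits. An adversarial $y$ can escape a search of such a small fixed radius, and our
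random radius is what lets the scan recover. Random walks were used to
resynchronize two strings in \cite{Saha,CGK}, at a quadratic loss in the distance.
Moving with probability inversely proportional to distance is familiar from the
harmonic algorithm of Raghavan and Snir \cite{RS}.

\section{Technical Overview}

Cut $y$ into pieces of length $\Theta(B)$. An optimal alignment gives each piece a
true position in $x$. It is enough to locate most of these positions to within
$O(B)$, since this leaves only $O(nB)$ pairs of letters to consider.

Call a piece good if it has an approximate copy at its true position, and no
approximate copy far from there. Pseudorandomness implies that only
$O(\ed(x,y)/(pB)+M(x)/B)$ pieces are bad.

Suppose that we keep a pointer into $x$, and that each piece pulls it $B$ positions
toward the nearest copy of that piece. A bad piece adds at most $B$ to the pointer's
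error. A good piece removes $B$ from the error whenever the error is large. The
edits themselves add at most $\ed(x,y)$ in total. Hence the error is large at only a
few pieces.

This rule is too slow, because finding a copy at distance $D$ takes time about $BD$.
We therefore search only within a random radius $R$, where $\Pr[R\ge r]$ is about
$B/r$, and move all the way to the nearest copy if we see it. A jump of length $D$
now has probability about $B/D$, so the expected pull is still about $B$. The
expected radius is only $O(B\log n)$.

\section{Edit Distance to a Pseudorandom String}

Positions are numbered from $0$, and $x[a,a')$ denotes the substring in positions
$a,\dots,a'-1$. We assume that $n\ge2$ and that two letters can be tested for
equality in constant time. Fix $p\in(0,1)$ and a positive integer $B$.

\begin{defn}[\cite{Kus}]
Cut $x$ into consecutive \emph{blocks} of $6B$ letters, the last possibly shorter. A
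block is \emph{$p$-unique} if $\ed(u,v)\ge pB$ whenever $u$ is a $B$-letter substring
of the block and $v$ is a $B$-letter substring of $x$ disjoint from the block. Let
$M(x)$ be the total length of the blocks that are not $p$-unique.
\end{defn}

In \cite{Kus} the last block is padded to full length. Padding can only increase
$M(x)$, so the next theorem implies the version stated there.

\begin{thm}\label{thm:main}
There is a randomized algorithm that, given $p$, $B$ and any $x,y\in\Sigma^n$, always
runs in time $O(nB\log n)$ and outputs a sequence of $t$ edits from $x$ to $y$, where
\[
\E[t]\le O\left(\frac1p\ed(x,y)+M(x)\right).
\]
\end{thm}

By Markov's inequality, the best of $O(\log n)$ independent runs meets this bound
with high probability. If $x$ is $(p,B)$-pseudorandom, then $M(x)=0$. As in
\cite{Kus}, this covers random strings.

\begin{cor}
Let $|\Sigma|\ge2$, let $x\in\Sigma^n$ be uniformly random, and let $y\in\Sigma^n$
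depend arbitrarily on $x$. With high probability, $O(\ed(x,y))$ edits from $x$ to $y$
can be found in time $O(n\log^3 n)$.
\end{cor}

\begin{proof}
We use a standard count (compare \cite{AK}). Take $p=1/20$, $B=\lceil9\log_2n\rceil$
and $h=\lfloor pB\rfloor$. Two $B$-letter strings at distance less than $pB$ share a
subsequence of length $B-h$. For two given disjoint substrings of $x$, this has
probability at most $\binom Bh^2 2^{h-B}\le2^{0.6B-0.95B}\le n^{-3}$. So $x$ is
$(p,B)$-pseudorandom with probability at least $1-1/n$. Now take the best of
$O(\log n)$ runs of Theorem~\ref{thm:main}.
\end{proof}

Subsection~\ref{sec:alg} describes the algorithm and bounds its running time.
Subsection~\ref{sec:analysis} bounds the number of edits and completes the proof of
Theorem~\ref{thm:main}. We assume that $n\ge3B$, since otherwise the exact quadratic
algorithm is fast enough.

\subsection{The Algorithm}\label{sec:alg}

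Cut $y$ into \emph{pieces} $Y_1,\dots,Y_m$ with $3B\le|Y_j|<6B$, where
$m=\lfloor n/(3B)\rfloor$. We say that $Y_j$ \emph{occurs at} position $w$ if
$\ed(Y_j,x[w,w'))<pB/4$ for some $w'$, where $0\le w\le w'\le n$. In
Algorithm~\ref{alg}, the pointer $z_j$ is our guess for the position in $x$ that
corresponds to the start of $Y_j$.

\begin{algorithm}[ht]
\caption{Scan and align}\label{alg}
\begin{enumerate}
\item Draw independent radii $R_1,\dots,R_m$. Each starts at $B$, and is doubled as
  long as it is less than $2n$ and a fresh fair coin shows heads.
\item Set $z_1=0$. For $j=1,\dots,m$:
  \begin{enumerate}
  \item \emph{Jump.} If $Y_j$ occurs within distance $R_j$ of $z_j$, let $z_j'$ be
    the occurrence nearest to $z_j$, breaking ties to the left. Otherwise let
    $z_j'=z_j$.
  \item \emph{Advance.} Set $z_{j+1}=z_j'+|Y_j|$.
  \end{enumerate}
\item Allow each letter of each $Y_j$ to be paired with any equal letter of $x$
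  within distance $19B$ of $z_j$. Find a largest non-crossing matching made of
  allowed pairs.
\item Delete the unmatched letters of $x$ and insert the unmatched letters of $y$.
\end{enumerate}
\end{algorithm}

The output always transforms $x$ into $y$. The pointer stays in $[0,2n]$, because
jumps land in $[0,n]$ and the advances add up to $n$.

The possible radii are $B,2B,4B,\dots$, ending with a value in $[2n,4n)$. Each of
these values $r$ has $\Pr[R_j\ge r]=B/r$. Therefore $\E[R_j]=O(B\log n)$, and
\begin{equation}\label{eq:tail}
\Pr[R_j\ge r]\le\frac Br\quad\text{for } r>0,
\qquad
\Pr[R_j\ge r]\ge\frac B{2r}\quad\text{for } B\le r\le2n.
\end{equation}

\begin{lem}\label{lem:time}
Algorithm~\ref{alg} runs in time $O\bigl(nB\log n+B\sum_jR_j\bigr)$. Moreover, for an
absolute constant $C$, we have $\sum_jR_j\le Cn\log n$ with probability at least
$1-1/n$.
\end{lem}

\begin{proof}
A substring that witnesses an occurrence has fewer than $7B$ letters. So the $j$th
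jump depends only on a window of $O(R_j)$ letters of $x$. Fill the usual edit
distance table for the suffixes of $Y_j$ against the suffixes of this window, but
with zeros in the row of the empty suffix of $Y_j$, so that a match may end anywhere
\cite{Sel}. This finds the occurrences in time $O(BR_j)$.

In Step 3 there are $O(nB)$ allowed pairs. List them by increasing position in $y$,
breaking ties by decreasing position in $x$. The non-crossing matchings are exactly
the subsequences of this list whose positions in $x$ strictly increase. A longest
one can be found in time $O(nB\log n)$ \cite{HS}.

Finally, the variables $R_j/(4n)$ are independent and lie in $[0,1]$, and their sum
$Z$ has mean $\mu=O(\log n)$. Since $2^s\le1+s$ on $[0,1]$, we have
$\E[2^Z]\le e^\mu\le4^\mu$. Markov's inequality gives
$\Pr[Z>2\mu+\log_2n]\le1/n$.
\end{proof}

\subsection{Tracking an Optimal Alignment}\label{sec:analysis}

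Let $k=\ed(x,y)$, and fix an optimal alignment. It cuts $x$ into consecutive,
possibly empty substrings $X_1,\dots,X_m$, and turns $X_j$ into $Y_j$ with $c_j$
edits, where $\sum_jc_j=k$. Write $X_j=x[a_j,a_{j+1})$. Then $a_1=0$, and $|X_j|$
differs from $|Y_j|$ by at most $c_j$.

\begin{defn}
The piece $Y_j$ is \emph{good} if $c_j<pB/4$ and every occurrence of $Y_j$ is within
distance $6B$ of $a_j$. Otherwise it is \emph{bad}. A good piece is \emph{lost} if
$|z_j-a_j|>12B$. Let $b$ be the number of bad pieces and $L$ the number of lost
pieces.
\end{defn}

A good piece $Y_j$ occurs at $a_j$. Whether a piece is good does not depend on the
radii, and whether $Y_j$ is lost depends only on $R_1,\dots,R_{j-1}$.

The first lemma is the only place where we use $p$-uniqueness.

\begin{lem}\label{lem:bad}
The number of bad pieces satisfies $b\le 4k/(pB)+M(x)/B$.
\end{lem}

\begin{proof}
At most $4k/(pB)$ pieces have $c_j\ge pB/4$. For every other piece, $|X_j|>2B$. Block
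boundaries are $6B$ apart, so for some $s\in\{0,B\}$ the substring $u_j=X_j[s,s+B)$
lies inside a single block. The $u_j$ are disjoint, so at most $M(x)/B$ of them lie
in blocks that are not $p$-unique. We show that $Y_j$ is good in all remaining
cases.

Suppose that $Y_j$ occurs at $w$, with witness $V=x[w,w')$. Then $|V|>2B$, and
$\ed(X_j,V)<pB/2$ by the triangle inequality. An optimal alignment of $X_j$ with $V$
turns $u_j$ into a substring of $V$. Say that it spends $e_1$ edits before $u_j$ and
$e_2$ edits on $u_j$. The two ends of that substring are within $e_1$ of $s$ and
within $e_1+e_2$ of $s+B$, respectively. Hence $v=V[s,s+B)$ satisfies
\[
\ed(u_j,v)\le e_2+e_1+(e_1+e_2)\le2\ed(X_j,V)<pB.
\]
The block containing $u_j$ is $p$-unique, so $v$ must intersect it. The starting
positions of $u_j$ and $v$ in $x$, namely $a_j+s$ and $w+s$, therefore differ by at
most $6B$.
\end{proof}

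The second lemma says that each bad piece, and each $B$ edits, cause only $O(1)$
good pieces to be lost on average.

\begin{lem}\label{lem:lost}
The number of lost pieces satisfies $\E[L]\le4k/B+4b$.
\end{lem}

\begin{proof}
Define the potential before and after the $j$th jump by
\[
\Phi_j=\max\bigl(6B,\,|z_j-a_j|\bigr),
\qquad
\Phi_j'=\max\bigl(6B,\,|z_j'-a_j|\bigr).
\]
The advance adds $|Y_j|$ to the pointer, while $a_{j+1}=a_j+|X_j|$. Thus
$\Phi_{j+1}\le\Phi_j'+c_j$.

To analyze the jump, condition on $R_1,\dots,R_{j-1}$, which fixes $z_j$. If $Y_j$
has no occurrence, then it is bad and $\Phi_j'=\Phi_j$. Otherwise, let $D$ be the
distance from $z_j$ to the nearest occurrence. The pointer jumps to that occurrence
if $R_j\ge D$, and stays put if not. There are three cases.
\begin{itemize}
\item \emph{$Y_j$ is bad.} By \eqref{eq:tail}, the expected increase in potential is
  at most $D\cdot\Pr[R_j\ge D]\le B$.
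\item \emph{$Y_j$ is good and not lost.} A jump sets the potential to its minimum
  value $6B$, so the potential does not increase.
\item \emph{$Y_j$ is lost.} Let $\Delta=|z_j-a_j|$, so that $12B<\Delta\le2n$. Since
  $Y_j$ occurs at $a_j$, we have $D\le\Delta$. By \eqref{eq:tail}, the jump has
  probability at least $B/(2\Delta)$. It lowers the potential from $\Delta$ to $6B$,
  a drop of at least $\Delta/2$. The expected drop is therefore at least $B/4$.
\end{itemize}
Take expectations and sum over $j$. Since $\Phi_1=6B\le\Phi_{m+1}$, we get
\[
0\le\E[\Phi_{m+1}-\Phi_1]\le k+Bb-\frac B4\,\E[L].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The optimal alignment pairs at least $n-k$ letters of $y$ with equal letters of $x$.
If $Y_j$ is good and not lost, then $|X_j|<7B$ and $|z_j-a_j|\le12B$. All of $X_j$ is
then within distance $19B$ of $z_j$, so Step 3 allows every one of these pairs that
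involves $Y_j$. The other pieces contain at most $6B(b+L)$ letters. Hence Step 3
finds a matching of size at least $n-k-6B(b+L)$, and Step 4 makes
$t\le2k+12B(b+L)$ edits. By Lemmas~\ref{lem:lost} and~\ref{lem:bad},
\[
\E[t]\le50k+60Bb\le\frac{290}{p}\,k+60M(x).
\]

To make the time bound hold in the worst case, check after Step 1 whether
$\sum_jR_j>Cn\log n$. If so, stop and output a substitution at each position where
$x$ and $y$ differ. This takes at most $n$ edits, and none when $k=0$, so it takes at
most $nk$ edits. By Lemma~\ref{lem:time}, the modification adds at most $k$ to
$\E[t]$, and the running time is now always $O(nB\log n)$.
\end{proof}

\section{Conclusion}

A single pointer with a random search radius is enough to align a pseudorandom
string with an adversarial one. The proof suggests two questions.
\begin{itemize}
\item The factor $1/p$ enters only in Lemma~\ref{lem:bad}, where we give up a whole
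  piece once it contains $pB/4$ edits. Can such pieces be salvaged, to obtain a ratio
  independent of $p$ in time $\tilde O(nB)$?
\item Randomness serves only to avoid paying for a long search at every piece. Is
  there a deterministic algorithm with the guarantees of Theorem~\ref{thm:main}?
\end{itemize}

\end{document}
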